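\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{n-1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\fH}{\mathfrak H}
\newcommand{\pj}{p_{\mathrm{JL}}}

\title[Stability of supercritical steady states]{Stability of steady states of the supercritical wave and damped wave equations under non-$L^2$ slowly decaying perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the positive radial steady states of the focusing wave equation, with or without damping, are asymptotically stable for every power at or above the Joseph--Lundgren exponent. The perturbations need not be radial or square integrable, and the power decay required of them is optimal. With damping we also obtain stability at the borderline decay, convergence rates, and global solutions which grow up or fail to converge. The proofs estimate the perturbation in a weighted $L^\infty$ space through a heat semigroup, and use $L^2$ only for derivatives or for local norms.
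\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{eq:main}
\left\{
\begin{aligned}
&\partial_t^2u+a\partial_tu-\Delta u=|u|^p, && t>0,\ x\in\R^n,\\
&u(0,x)=u_0(x),\quad \partial_tu(0,x)=u_1(x), && x\in\R^n,
\end{aligned}\right.
\end{equation}
where $u$ is real, $n\ge3$, $p>\frac{n+2}{n-2}$ and $a\ge0$. By scaling we may take $a=0$ or $a=1$. Put $m=2/(p-1)$. For each $\alpha>0$ the equation has a positive radial steady state $\phi_\alpha(x)=\alpha\phi_1(\alpha^{1/m}x)$ with $\phi_\alpha(0)=\alpha$. It decays like $|x|^{-m}$ and has infinite energy. Our purpose is to decide whether $\phi_\alpha$ is stable.

The shape of this family changes at the exponent of Joseph and Lundgren \cite{JL},
\[
\pj=1+\frac{4}{n-4-2\sqrt{n-1}}\quad(n\ge11),\qquad \pj=\infty\quad(n\le10).
\]
The graphs of the $\phi_\alpha$ intersect if $p<\pj$, and are ordered if $p\ge\pj$; see also \cite{Wa}.

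For the heat equation $\partial_tu-\Delta u=u^p$ the stability question has been answered. Gui, Ni and Wang \cite{GNW1,GNW2} proved that $\phi_\alpha$ is unstable for $p<\pj$ and stable in weighted $L^\infty$ norms for $p\ge\pj$. In the latter range Pol\'a\v cik and Yanagida \cite{PY} found unbounded and non-convergent global solutions, and Fila, Winkler and Yanagida \cite{FWY} obtained convergence rates. These works depend on the comparison principle.

For \eqref{eq:main} there is no comparison principle. Karageorgis and Strauss \cite{KS} showed that, for convex nonlinearities, a negative eigenvalue of the linearized operator forces nonlinear instability, with or without damping. Such an eigenvalue exists exactly when $p<\pj$. For $p\ge\pj$ the states are linearly stable, but to our knowledge their nonlinear stability has remained open, even for radial and compactly supported perturbations. In this range, with $a=0$, Collot \cite{Co} constructed solutions which blow up by concentrating $\phi_\alpha$. Krieger and Schlag \cite{KrS} used exterior steady states to construct large global solutions in three dimensions.

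The perturbations natural to the problem decay slowly: the difference of two steady states is not in $L^2$. For the damped wave equation near zero, the classical theory started by Matsumura \cite{Ma} works in $L^2$. Narazaki and Nishihara \cite{NN} treated weighted $L^\infty$ data for $n\le3$. Their method does not reach $n\ge11$, because the wave propagator loses derivatives in $L^\infty$. Ikeda, Inui and Wakasugi \cite{IIW} recently overcame the loss of derivatives for small data in $L^r$, $2<r<\infty$, in all dimensions. Their idea is the starting point of this paper. Non-localized perturbations have also been studied for parabolic fronts \cite{RW} and for one-dimensional balance laws \cite{Ba}.

From now on $n\ge11$ and $p\ge\pj$. Define
\[
\gamma=\frac{n-2-\sqrt{(n-2)^2-4(m+2)(n-2-m)}}{2},\qquad N=n-2\gamma,
\]
\[
\Psi(x)=\jb{x}^{-\gamma}\log^{\iota}(2+|x|),\qquad
\iota=\begin{cases}0&(p>\pj),\\1&(p=\pj).\end{cases}
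\]
Then $N\ge2$, with equality only for $p=\pj$. We begin with the undamped equation.

\begin{theorem}\label{thm:wave}
Let $a=0$, $\alpha>0$ and $\ell>\gamma$. There are $\varepsilon_0,C>0$ with the following property. If $0<\varepsilon\le\varepsilon_0$ and $u_0,u_1\in C^\infty(\R^n)$ satisfy
\[
|\partial^\beta(u_0-\phi_\alpha)|+\jb{x}|\partial^\beta u_1|\le\varepsilon\jb{x}^{-\ell-|\beta|}\qquad(|\beta|\le3n),
\]
then \eqref{eq:main} has a unique global smooth solution. It is positive, and
\[
|u(t,x)-\phi_\alpha(x)|\le C\varepsilon\Psi(x),\qquad
\lim_{t\to\infty}\big\|\Psi^{-1}(u(t)-\phi_\alpha)\big\|_{L^\infty}=0 .
\]
\end{theorem}

With damping, derivatives need not decay faster than the data, and the borderline decay is allowed. Fix an integer $k>n/2$. Put $[f]_j(x)=\|f\|_{H^j(B(x,1))}$. For a pair $U=(f_0,f_1)$ put
\[
[U]=[f_0]_k+[f_1]_{k-1},\qquad \|U\|_\sigma=\sup_{x\in\R^n}\jb{x}^\sigma\Psi(x)^{-1}[U](x).
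\]
Given $u$ and $\alpha$, we write $U(t)=(u(t)-\phi_\alpha,\partial_tu(t))$.

\begin{theorem}\label{thm:damped}
Let $a=1$, $\alpha>0$ and $0\le\sigma<N$. There are $\varepsilon_0,C>0$, locally uniform in $\alpha$, such that if $\|U(0)\|_0\le\varepsilon_0$, then \eqref{eq:main} has a unique solution
$u\in C([0,\infty);H^k_{\rm loc})\cap C^1([0,\infty);H^{k-1}_{\rm loc})$. It is positive and has the following properties.
\begin{itemize}
\item[(i)] $\|U(t)\|_0\le C\|U(0)\|_0$ for all $t\ge0$.
\item[(ii)] If $\|U(0)\|_\sigma<\infty$, then
$[U(t)](x)\le C\Psi(x)(1+t+|x|^2)^{-\sigma/2}\|U(0)\|_\sigma$.
\item[(iii)] If $[U(0)](x)=o(\Psi(x))$ as $|x|\to\infty$, then $\|U(t)\|_0\to0$ as $t\to\infty$.
\end{itemize}
\end{theorem}

At the borderline decay, solutions can drift along the family of steady states in any prescribed way.

\begin{theorem}\label{thm:path}
Let $a=1$, $R_0\ge1$, and let $A:[0,\infty)\to(0,\infty)$ be continuous. There are a global smooth positive solution $u$, with $u_1=0$ and $u_0=\phi_{A(0)}$ on $B(0,R_0)$, and a homeomorphism $\tau$ of $[0,\infty)$ such that
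\[
\lim_{t\to\infty}\|u(t)-\phi_{A(\tau(t))}\|_{L^\infty}=0 .
\]
If $A$ is bounded and bounded away from zero, then $\|(u_0-\phi_{A(0)},0)\|_0$ is bounded independently of $R_0$.
\end{theorem}

\begin{remark}
\textup{(i)} Together with \cite{KS}, Theorems \ref{thm:wave} and \ref{thm:damped} identify $\pj$ as the stability threshold for every $a\ge0$. Since the solutions are positive, $|u|^p$ may be replaced by $|u|^{p-1}u$. The perturbations $\varepsilon\jb{x}^{-\ell}$ with $\gamma<\ell\le n/2$ are admissible and are not in $L^2$.

\noindent\textup{(ii)} The exponent $\gamma$ is optimal. By Lemma \ref{lem:steady}, $\phi_{\alpha'}-\phi_\alpha$ is comparable to $(\alpha'-\alpha)\Psi$ for $\alpha'$ near $\alpha$, with matching bounds on its derivatives. So Theorem \ref{thm:wave} fails for $\ell<\gamma$, and for $\ell=\gamma$ if $p>\pj$. For $a=1$, apply Theorem \ref{thm:path} with $A$ increasing from $\alpha$ to $2\alpha$ and $R_0$ large. This shows that $\phi_\alpha$ is unstable under perturbations which are small in $\|\cdot\|_\sigma$ for some $\sigma<0$.

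\noindent\textup{(iii)} Taking $A(s)\to\infty$ gives global solutions with $u(t,0)\to\infty$. Taking $A$ periodic and non-constant gives bounded solutions without a limit.

\noindent\textup{(iv)} For $a=0$ we do not obtain a convergence rate, and we do not treat perturbations of the borderline size $\Psi$.
\end{remark}

Let us describe the method. In \cite{IIW} the solution is never placed in $L^2$. Its size is measured in $\dot B^0_{r,2}$ with $r>2$, where the low frequencies behave as for the heat equation. Its smoothness is measured in the homogeneous space $\dot B^s_{2,2}$, where waves lose no derivatives. The fractional Leibniz rule joins the two norms.

We use this division of labour at the endpoint $r=\infty$. After division by the zero mode $\partial_\alpha\phi_\alpha$, the linearized operator generates a heat semigroup which contracts $L^\infty$. For $a=1$ we show that this semigroup dominates the local Sobolev norms of the linear solution, up to a rapidly decaying error. For $a=0$ solutions do not behave like solutions of the heat equation, and a further step is needed. We take the homogeneous derivative $|D_t|^s$ in time, with $s$ slightly below $(N-1)/2$, and bound it in a weighted $L^2$ space. We then recover the $L^\infty$ norm from the identity \eqref{eq:identity}, which expresses a wave through the heat semigroup.

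Section 2 states the linear estimates. Section 3 proves Theorem \ref{thm:wave}, and Section 4 proves Theorems \ref{thm:damped} and \ref{thm:path}. The estimates of Section 2 are proved in the appendices.

\subsection{Notations}
We write $\jb{x}=(1+|x|^2)^{1/2}$, $r=|x|$ and $D_t=-i\partial_t$. The implicit constants in $\lesssim$ and $\sim$ may depend on $n$, $p$ and the indices involved. They are uniform for $\alpha$ in compact subsets of $(0,\infty)$. We fix an even $\chi\in C_0^\infty(\R)$ with $0\le\chi\le1$, $\chi=1$ on $[-1,1]$ and $\chi=0$ outside $[-2,2]$, and put $\chi_R(x)=\chi(|x|/R)$. Finally,
\[
f^\sharp(x)=\|f(|x|\,\cdot)\|_{L^2(\Sp)},\qquad W_\sigma(t,x)=(1+t+|x|^2)^{-\sigma/2}.
\]

\subsection{Basic facts}
The following known results will be used.
\begin{enumerate}
\item Let $\psi>0$ be smooth, with $\psi^2$ in the Muckenhoupt class $A_2$. Then $d\mu=\psi^2dx$ is doubling and satisfies the scale-invariant $L^2$ Poincar\'e inequality on balls \cite{FKS}. Consequently \cite{Gr}, \cite[Chapter 5]{SC}, \cite{Da}, the heat kernel $p_t(x,y)$ of $\psi^{-2}\operatorname{div}(\psi^2\nabla)$ with respect to $\mu$ satisfies
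\begin{equation}\label{eq:gauss}
p_t(x,y)\ge\frac{c\,e^{-|x-y|^2/(ct)}}{\mu(B(x,\sqrt t))},\qquad
|\partial_t^jp_t(x,y)|\le\frac{C_j\,e^{-c|x-y|^2/t}}{t^j\mu(B(x,\sqrt t))}
\end{equation}
for some $c>0$ and all $j\ge0$. The kernel is symmetric and $\int p_t(x,y)\,d\mu(y)\le1$.
\item Solutions of \eqref{eq:main} and of its linearization propagate with speed at most one. Bounded solutions of locally finite energy are unique in backward light cones. A smooth solution with $u-\phi_\alpha$ compactly supported in $x$ continues smoothly as long as $|u-\phi_\alpha|\le\phi_\alpha/2$. These follow from the standard energy and Moser estimates.
\end{enumerate}

\section{Preliminaries}

Fix $\alpha>0$ and set
\[
\phi=\phi_\alpha,\qquad \psi=\alpha\partial_\alpha\phi_\alpha=\phi+m^{-1}r\partial_r\phi,\qquad V=p\phi^{p-1},\qquad \rho=\phi^{p-2}\psi .
\]
The first lemma is essentially contained in \cite{Wa,GNW1}. Appendix A gives a short proof.

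\begin{lemma}\label{lem:steady}
We have $\phi\sim\jb{x}^{-m}$, $\psi\sim\Psi$, $\psi\le\phi$ and $\rho\lesssim\jb{x}^{-4}$. For $f=\phi,\psi$ and every $\beta$ we have $|\partial^\beta f|\lesssim\jb{x}^{-|\beta|}f$. Moreover,
\[
\Delta\psi+V\psi=0,\qquad 2V+r\partial_rV=2p\rho>0,\qquad -\gamma\psi\le r\partial_r\psi\le0 .
\]
\end{lemma}

Let $d\mu=\psi^2dx$ and
\[
L=-\psi^{-2}\operatorname{div}(\psi^2\nabla)=\psi^{-1}(-\Delta-V)\psi,\qquad P_t=e^{-tL}.
\]
The operator $L$ is nonnegative and self-adjoint in $L^2(\mu)$. If $u=\phi+\psi w$ with $|w|<1$, then \eqref{eq:main} becomes
\begin{equation}\label{eq:w}
\partial_t^2w+a\partial_tw+Lw=\cN(w),\qquad
\cN(w)=\rho\sum_{j\ge2}\binom pj\Big(\frac\psi\phi\Big)^{j-2}w^j .
\end{equation}
Since $\psi\sim\Psi$ and $0<2\gamma<n$, the weight $\psi^2$ belongs to $A_2$, so \eqref{eq:gauss} holds. Put $\cV(R)=\mu(B(0,R))$ and $\xi(r)=r^{(n-1)/2}\psi(r)$. Then
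\begin{equation}\label{eq:vol}
\cV(R)\sim R\,\xi(R)^2\sim
\begin{cases}R^n&(R\le1),\\ R^N\log^{2\iota}(2+R)&(R\ge1),\end{cases}
\qquad \frac12\le\frac{r\xi'}{\xi}\le\frac{n-1}2 .
\end{equation}

\begin{lemma}\label{lem:heat}
\textup{(i)} If $b>2$, then $\int_0^\infty\|P_\tau\jb{\cdot}^{-b}\|_{L^\infty}\,d\tau<\infty$.

\noindent\textup{(ii)} If $0\le\sigma<N$ and $\kappa\ge1$, then
\[
P_{\kappa(1+t)}\jb{\cdot}^{-\sigma}+\int_0^tP_{\kappa(1+t-s)}\big(\jb{\cdot}^{-4}W_\sigma(s)\big)\,ds\lesssim W_\sigma(t).
\]

\noindent\textup{(iii)} For $\tau>0$ we have $(P_\tau f)^\sharp\le P_\tau f^\sharp$ and
\[
\|(P_\tau f)^\sharp\|_{L^\infty}^2\lesssim\int\frac{|f(y)|^2}{\cV(\sqrt\tau)+\sqrt\tau\,\xi(|y|)^2}\,d\mu(y).
\]
\end{lemma}

Let $\mathcal D(t)f$ be the solution of $\partial_t^2w+\partial_tw+Lw=0$ with data $(0,f)$. By finite propagation speed, no condition on $f$ at infinity is needed to define it. The next estimate plays the role of the $L^p$-$L^q$ estimates in \cite{IIW}.

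\begin{proposition}\label{prop:damped}
There is $\kappa\ge1$ such that, for $i\in\{0,1,2\}$, integers $l,K\ge1$ and $t\ge0$,
\[
[\partial_t^i\mathcal D(t)f]_{l+1-i}(x)\lesssim P_{\kappa(1+t)}[f]_l(x)+\jb{t}^{-K}\sup_{|y-x|\le t+3}[f]_l(y).
\]
\end{proposition}

For the undamped equation we need a uniform resolvent estimate. For $p>\pj$ it follows from the work of Burq, Planchon, Stalker and Tahvildar-Zadeh \cite{BPST}. We adapt their multiplier so as to include $p=\pj$.

\begin{proposition}\label{prop:res}
Let $\delta>0$. Uniformly for $\operatorname{Im}\omega>0$,
\[
\|\jb{x}^{-1-\delta}(L-\omega^2)^{-1}f\|_{L^2(\mu)}\lesssim\|\jb{x}^{1+\delta}f\|_{L^2(\mu)} .
\]
\end{proposition}

Lemma \ref{lem:heat} and Propositions \ref{prop:damped} and \ref{prop:res} are proved in Appendices B, C and D.

\begin{definition}\label{def:norm}
Let $\fH=H^n(\Sp)$, a Banach algebra embedded in $L^\infty(\Sp)$. For $g:\R\to\fH$ and $s\ge0$ put
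\[
|g|_\infty=\|g\|_{L^\infty(\R;\fH)},\qquad |g|_s=\||D_t|^sg\|_{L^2(\R;\fH)}.
\]
For a function $w$ on $\R\times\R^n$, let $|w|_\infty(r)$ and $|w|_s(r)$ be these norms of $t\mapsto w(t,r\,\cdot)$. Given $0<\sigma\le1/4$, set
\[
\delta=\frac\sigma4,\qquad s_0=\frac{N-1-\sigma}2>0,\qquad
\|w\|_{s,\pm}^2=\int_0^\infty\jb{r}^{\pm2(1+\delta)}|w|_s(r)^2\xi(r)^2\,dr,
\]
and, with essential suprema,
\begin{align*}
\|w\|_X&=\|w\|_{s_0,-}+\|w\|_{n,-}+\sup_r|w|_\infty(r),\\
\|F\|_Y&=\|F\|_{s_0,+}+\|F\|_{n,+}+\sup_r\jb{r}^{2+\sigma}|F|_\infty(r).
\end{align*}
\end{definition}

\begin{lemma}[Fractional Leibniz rule]\label{lem:leib}
For $s>0$ and $f,g\in L^2(\R;\fH)\cap L^\infty(\R;\fH)$,
\[
|fg|_s\lesssim|f|_s|g|_\infty+|f|_\infty|g|_s .
\]
\end{lemma}

\begin{proof}
This is the usual paraproduct argument \cite[Chapter 2]{BCD}. With Littlewood--Paley operators in $t$,
\[
fg=\sum_j(\Delta_jf\,\Delta_{\le j}g+\Delta_{\le j-1}f\,\Delta_jg).
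\]
The $j$th term has frequencies $\lesssim2^j$ and norm $\lesssim|\Delta_jf|_0|g|_\infty+|f|_\infty|\Delta_jg|_0$ in $L^2(\R;\fH)$. Since $s>0$, Plancherel's theorem and Young's inequality for sequences give the claim.
\end{proof}

\section{Stability for the wave equation}

For $F$ vanishing on $t<0$, let $\mathcal WF$ be the solution of $\partial_t^2w+Lw=F$ which vanishes on $t<0$. The main linear estimate is the following. Its constants do not depend on $\|F\|_{0,+}$, which is assumed finite only to justify the computations.

\begin{lemma}\label{lem:duh}
Let $F=0$ for $t<0$, let $\|F\|_Y+\|F\|_{0,+}<\infty$, and put $w=\mathcal WF$. Then
\[
\|w\|_{0,-}\lesssim\|F\|_{0,+},\qquad\|w\|_X\lesssim\|F\|_Y,\qquad\lim_{t\to\infty}\|w(t)\|_{L^\infty}=0 .
\]
\end{lemma}

\begin{proof}
The operator $(1-\Delta_{\Sp})^{n/2}$ commutes with $L$. So it suffices to prove the two estimates with $\fH$ replaced by $L^2(\Sp)$, and to show that $\|w(t)^\sharp\|_{L^\infty}\to0$. Write $\|f\|_\pm=\|\jb{x}^{\pm(1+\delta)}f\|_{L^2(\mu)}$. Since $F\in L^2(\R;L^2(\mu))$, the $L^2(\mu)$ norm and the energy of $w$ grow at most polynomially.

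\noindent\textbf{(Step 1)} We follow Kato's argument \cite{Ka}. For $\operatorname{Im}\omega>0$ the transform $\widehat w(\omega)=\int e^{i\omega t}w\,dt$ equals $(L-\omega^2)^{-1}\widehat F(\omega)$. Proposition \ref{prop:res} gives $\|\widehat w(\omega)\|_-\lesssim\|\widehat F(\omega)\|_+$. Apply Plancherel's theorem and let $\operatorname{Im}\omega\downarrow0$. We obtain $\|w\|_{0,-}\lesssim\|F\|_{0,+}$ and
\begin{equation}\label{eq:freq}
\|\widehat w(\omega)\|_-\lesssim\|\widehat F(\omega)\|_+\quad\text{for almost every }\omega\in\R .
\end{equation}
In particular $\|w\|_{s,-}\lesssim\|F\|_{s,+}$ for $s=s_0$ and $s=n$. It remains to estimate $w^\sharp$.

\noindent\textbf{(Step 2)} Define
\[
\eta(\omega)=e^{\omega^2}\chi(\omega),\qquad\zeta(\omega)=\tfrac12\omega e^{\omega^2}\chi'(\omega),\qquad w^\tau=\zeta(\sqrt\tau D_t)w .
\]
Note that $\zeta\in C_0^\infty(\R\setminus\{0\})$. We claim that
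\begin{equation}\label{eq:identity}
w=\int_0^\infty P_\tau\,\eta(\sqrt\tau D_t)F\,d\tau-\int_0^\infty P_\tau w^\tau\,\frac{d\tau}\tau .
\end{equation}
Indeed, let $Q(\tau)=P_\tau\eta(\sqrt\tau D_t)w$. We have
\[
\partial_\tau\big(\eta(\sqrt\tau\omega)\big)=\omega^2\eta(\sqrt\tau\omega)+\tau^{-1}\zeta(\sqrt\tau\omega),\qquad (L-D_t^2)w=F .
\]
Therefore
\[
\partial_\tau Q=-P_\tau\eta(\sqrt\tau D_t)F+\tau^{-1}P_\tau w^\tau .
\]
For each $t$, $Q(\tau)\to w$ in $L^2(\mu)$ as $\tau\to0$. The kernel of $\eta(\sqrt\tau D_t)$ has $L^2$ norm $O(\tau^{-1/4})$. So for $\tau\ge\jb{x}^2$, by \eqref{eq:gauss} and \eqref{eq:vol},
\begin{align*}
|Q(\tau)(t,x)|&\lesssim\|p_\tau(x,\cdot)\|_+\,\tau^{-1/4}\|w\|_{0,-}\\
&\lesssim\frac{\tau^{(1+\delta)/2-1/4}}{\cV(\sqrt\tau)^{1/2}}\|w\|_{0,-}\lesssim\tau^{\delta/2-1/4}\|w\|_{0,-}.
\end{align*}
This tends to zero as $\tau\to\infty$. Hence \eqref{eq:identity} holds, once the two integrals are shown to converge.

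\noindent\textbf{(Step 3)} The kernel of $\eta(\sqrt\tau D_t)$ has $L^1$ norm independent of $\tau$. By Lemma \ref{lem:heat} (iii),
\begin{equation}\label{eq:first}
\big(P_\tau\eta(\sqrt\tau D_t)F\big)^\sharp\lesssim\|F\|_Y\,\|P_\tau\jb{\cdot}^{-2-\sigma}\|_{L^\infty}.
\end{equation}
The right side is integrable in $\tau$ by Lemma \ref{lem:heat} (i).

Next put $F^\tau=\zeta(\sqrt\tau D_t)F$. The function $w^\tau$ solves $\partial_t^2w^\tau+Lw^\tau=F^\tau$. Its energy tends to zero as $t\to-\infty$, because it is the convolution of $w$ with a Schwartz function of $t$. Its time frequencies have size $\tau^{-1/2}$. The energy identity and \eqref{eq:freq} therefore give
\[
\sup_t\|\partial_tw^\tau\|_{L^2(\mu)}^2\le2\|F^\tau\|_{0,+}\|\partial_tw^\tau\|_{0,-}\lesssim\tau^{-1/2}\|F^\tau\|_{0,+}^2 .
\]
By Bernstein's inequality in $t$, for $s=s_0$ and $s=n$,
\[
\sup_t\|w^\tau\|_{L^2(\mu)}\lesssim\tau^{1/4}\|F^\tau\|_{0,+}\lesssim\tau^{(1+2s)/4}\|F\|_Y .
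\]
We use $s=n$ for $\tau\le1$ and $s=s_0$ for $\tau\ge1$. Lemma \ref{lem:heat} (iii) and \eqref{eq:vol} yield
\begin{equation}\label{eq:second}
(P_\tau w^\tau)^\sharp\lesssim\min\{\tau^{(n+1)/4},\tau^{-\sigma/4}\}\|F\|_Y .
\end{equation}
This is integrable against $d\tau/\tau$. Thus $w^\sharp\lesssim\|F\|_Y$.

\noindent\textbf{(Step 4)} Fix $\tau$ and let $t\to\infty$. A convolution of two square integrable functions of $t$ vanishes at infinity. So $\eta(\sqrt\tau D_t)F(t)\to0$ in $L^2(\mu)$, and $\|w^\tau(t)\|_-\to0$. Also $w^\tau(t)$ is bounded in $L^2(\mu)$, and $\xi(r)\to\infty$ as $r\to\infty$. By Lemma \ref{lem:heat} (iii), the left sides of \eqref{eq:first} and \eqref{eq:second} tend to zero uniformly in $x$. Dominated convergence in \eqref{eq:identity} gives $\|w(t)^\sharp\|_{L^\infty}\to0$.
\end{proof}

\begin{lemma}\label{lem:nonlin}
Suppose that $\|w\|_{0,-}$ and $\|\tilde w\|_{0,-}$ are finite and that $M=\|w\|_X+\|\tilde w\|_X$ is sufficiently small. Then
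\begin{align*}
\|\cN(w)-\cN(\tilde w)\|_Y&\lesssim M\|w-\tilde w\|_X,\\
\|\cN(w)-\cN(\tilde w)\|_{0,+}&\lesssim M\|w-\tilde w\|_{0,-}.
\end{align*}
\end{lemma}

\begin{proof}
For fixed $r$, the quantities $\rho$ and $\psi/\phi\le1$ in \eqref{eq:w} are constants, and the binomial coefficients are bounded. Factor $w^j-\tilde w^j$, apply Lemma \ref{lem:leib} repeatedly, and sum over $j$. For $s=s_0,n$ we get
\[
|\cN(w)-\cN(\tilde w)|_s\lesssim\rho\big(M|w-\tilde w|_s+(|w|_s+|\tilde w|_s)|w-\tilde w|_\infty\big).
\]
For the norms $|\cdot|_0$ and $|\cdot|_\infty$ the same bound holds without the last term, since $\fH$ is an algebra. Now use $\rho\lesssim\jb{r}^{-4}$ and integrate, or take the supremum, in $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wave}]
Let $\sigma=\min\{(\ell-\gamma)/2,1/4\}$, $w_0=(u_0-\phi)/\psi$ and $w_1=u_1/\psi$.

\noindent\textbf{(Step 1)} We convert the data into a source term. Define the Taylor coefficients of the solution by
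\[
w_{j+2}=-Lw_j+\partial_t^j\cN\Big(\sum_{i\le j}\frac{t^i}{i!}w_i\Big)\Big|_{t=0}\qquad(0\le j\le n),
\]
and put
\[
\bar w=\chi\Big(\frac t{\jb{x}}\Big)\sum_{j=0}^{n+2}\frac{t^j}{j!}w_j,\qquad S=\cN(\bar w)-(\partial_t^2+L)\bar w,\qquad S_+=\mathbf 1_{t>0}S .
\]
Lemma \ref{lem:steady} and induction on $j$ give $|\partial^\beta w_j|\lesssim\varepsilon\jb{x}^{-2\sigma-j-|\beta|}$ for $j+|\beta|\le3n$. By construction $\partial_t^iS|_{t=0}=0$ for $i\le n$. Hence, for $i\le n$ and $|\beta|\le n$,
\[
|\partial_t^i\partial_x^\beta\bar w|+\jb{x}^2|\partial_t^i\partial_x^\beta S_+|\lesssim\varepsilon\jb{x}^{-2\sigma-i-|\beta|}\mathbf 1_{|t|\le2\jb{x}} .
\]
By interpolation,
\[
|\bar w|_s(r)+\jb{r}^2|S_+|_s(r)\lesssim\varepsilon\jb{r}^{1/2-s-2\sigma}\qquad(0\le s\le n).
\]
For $s\ge s_0$ we have
\[
\int\jb{x}^{2(1+\delta)-4+1-2s-2\sigma}\,d\mu\le\int\jb{x}^{-N-\sigma/2}\,d\mu<\infty .
\]
One factor $\jb{r}^{-\sigma}$ has not been used here. Consequently
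\begin{equation}\label{eq:source}
\|\mathbf 1_{|x|\ge R}\bar w\|_X+\|\mathbf 1_{|x|\ge R}S_+\|_Y\lesssim\varepsilon\jb{R}^{-\sigma}\qquad(R\ge0).
\end{equation}

\noindent\textbf{(Step 2)} Assume first that $w_0,w_1$ have compact support. Then $\bar w$ and $S_+$ have compact support in $(t,x)$. Consider
\[
\Phi(z)=\mathcal W\big(S_++\cN(\bar w+z)-\cN(\bar w)\big)
\]
on the set of $z$ with $z=0$ for $t<0$, $\|z\|_{0,-}<\infty$ and $\|z\|_X\le C_1\varepsilon$. This set is complete for the norm $\|\cdot\|_X+\|\cdot\|_{0,-}$. By \eqref{eq:source} and Lemmas \ref{lem:duh} and \ref{lem:nonlin}, $\Phi$ is a contraction of it when $C_1$ is large and $\varepsilon_0$ is small. Neither constant depends on the support of the data.

If $z$ is the fixed point, then $w=\bar w+z$ solves \eqref{eq:w} for $t\ge0$ with data $(w_0,w_1)$. It satisfies $|w|\lesssim\varepsilon$, and $\|w(t)\|_{L^\infty}\to0$ by Lemma \ref{lem:duh}. In particular $|u-\phi|\le\phi/2$, so $u=\phi+\psi w$ is positive and is the smooth solution.

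\noindent\textbf{(Step 3)} For general data, apply Step 2 to $\chi_R(w_0,w_1)$, $R\ge1$. These data obey the same bounds as $(w_0,w_1)$, up to a constant. Denote the resulting functions by $\bar w^R$, $S_+^R$, $z^R$ and $w^R$. For $R'>R$, the first two agree with $\bar w^{R'}$ and $S_+^{R'}$ on $|x|<R$. Subtract the fixed point equations and use \eqref{eq:source} and Lemmas \ref{lem:duh} and \ref{lem:nonlin}. This gives
\[
\|z^R-z^{R'}\|_X\lesssim\varepsilon R^{-\sigma}+\varepsilon\|z^R-z^{R'}\|_X .
\]
Thus $w^R$ converges uniformly on $[0,\infty)\times\R^n$ to a function $w$, with $|w|\lesssim\varepsilon$ and $\|w(t)\|_{L^\infty}\to0$. By finite propagation speed $w=w^R$ for $|x|<R-t$. So $u=\phi+\psi w$ is the unique smooth solution, and the theorem follows from $\psi\sim\Psi$.
\end{proof}

\section{Stability for the damped wave equation}

Let $a=1$ and $0\le\sigma<N$. Put
\[
\|w\|_{Z_\sigma}=\sup_{t\ge0,\ x\in\R^n}W_\sigma(t,x)^{-1}[(w(t),\partial_tw(t))](x).
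\]

\begin{lemma}\label{lem:duh2}
Let $w$ solve $\partial_t^2w+\partial_tw+Lw=F$ with data $(w_0,w_1)$. If
\[
[(w_0,w_1)]\le M\jb{x}^{-\sigma},\qquad[F(t)]_{k-1}\le M\jb{x}^{-4}W_\sigma(t),
\]
then $\|w\|_{Z_\sigma}\lesssim M$.
\end{lemma}

\begin{proof}
We have
\[
w(t)=(\partial_t+1)\mathcal D(t)w_0+\mathcal D(t)w_1+\int_0^t\mathcal D(t-s)F(s)\,ds .
\]
Apply Proposition \ref{prop:damped}, with $l=k$ or $l=k-1$ and $K\ge\sigma+2$, to this formula and to its time derivative. The terms containing the heat semigroup are $O(MW_\sigma)$ by Lemma \ref{lem:heat} (ii). The remaining terms are $O(MW_\sigma)$ because
\[
W_\sigma(s,y)\lesssim\jb{t-s}^\sigma W_\sigma(t,x)\quad\text{if }0\le s\le t,\ |x-y|\le t-s+3 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:damped}]
By Lemma \ref{lem:steady}, $[\psi f]_j\sim\Psi[f]_j$, $[\psi/\phi]_k\lesssim1$ and $[\rho]_k\lesssim\jb{x}^{-4}$. The space $H^k(B(x,1))$ is a Banach algebra. So the series in \eqref{eq:w} gives
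\[
[\cN(w)-\cN(\tilde w)]_k\lesssim\jb{x}^{-4}([w]_k+[\tilde w]_k)[w-\tilde w]_k
\]
whenever $[w]_k+[\tilde w]_k$ is small.

Let $\Phi(w)$ be the solution of the linear equation with source $\cN(w)$ and data $U(0)/\psi$. For $\sigma'\in\{0,1,\sigma\}$ and $w,\tilde w$ small in $Z_0$, Lemma \ref{lem:duh2} yields
\begin{align*}
\|\Phi(w)\|_{Z_{\sigma'}}&\lesssim\|U(0)\|_{\sigma'}+\|w\|_{Z_0}\|w\|_{Z_{\sigma'}},\\
\|\Phi(w)-\Phi(\tilde w)\|_{Z_0}&\lesssim(\|w\|_{Z_0}+\|\tilde w\|_{Z_0})\|w-\tilde w\|_{Z_0}.
\end{align*}
For small $\varepsilon_0$, the map $\Phi$ is therefore a contraction of the ball $\|w\|_{Z_0}\le C\|U(0)\|_0$ in $C([0,\infty);H^k_{\rm loc})\cap C^1([0,\infty);H^{k-1}_{\rm loc})$. The iterates starting from zero satisfy $\|w\|_{Z_{\sigma'}}\le C\|U(0)\|_{\sigma'}$, and so does their limit. This proves existence, positivity, (i) and (ii). Uniqueness holds because solutions in this class are locally bounded.

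The same estimates show that $w\in Z_0$ depends Lipschitz continuously on $U(0)$ in the norm $\|\cdot\|_0$. In the situation of (iii), $\chi_RU(0)\to U(0)$ in this norm. After decreasing $\varepsilon_0$, the solutions with data $\chi_RU(0)$ lie in $Z_1$, so they tend to zero. This gives (iii).
\end{proof}

The last proof follows the idea, used for the heat equation in \cite{PY}, of letting the data follow different steady states on widely separated annuli. Finite propagation speed makes the gluing exact.

\begin{proof}[Proof of Theorem \ref{thm:path}]
Choose a partition $0=s_0<s_1<\cdots\to\infty$ containing the integers, and put $\alpha_j=A(s_j)$. Let $d_j>0$ bound the oscillation of $A$ on $[s_j,s_{j+1}]$. Since $\partial_\alpha\phi_\alpha=\psi/\alpha$, Lemma \ref{lem:steady} gives $\|(\phi_{\alpha_{j+1}}-\phi_{\alpha_j},0)\|_0\lesssim d_j$.

The constants in the bounds $O(d_j)$ below depend only on the unit interval containing $[s_j,s_{j+1}]$. We can therefore take the partition so fine, and $d_j$ so small, that these bounds meet the smallness condition of Theorem \ref{thm:damped} and tend to zero as $j\to\infty$.

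We construct global smooth positive solutions $u^j$ with zero initial velocity, and radii $R_j$, such that
\[
u^j(0)=\phi_{\alpha_j}\ \text{ for }|x|\ge R_j,\qquad\lim_{t\to\infty}\|(u^j(t)-\phi_{\alpha_j},\partial_tu^j(t))\|_0=0 .
\]
Start with $u^0=\phi_{\alpha_0}$ and $T_{-1}=0$. Given $u^j$, choose $T_j\ge T_{j-1}+1$ at which the last norm is at most $d_j$. Let $\phi_{\alpha_j}+v^j$ be the solution with
\[
v^j(0)=(1-\chi_R)(\phi_{\alpha_{j+1}}-\phi_{\alpha_j}),\qquad\partial_tv^j(0)=0 .
\]
By Theorem \ref{thm:damped} it is global, and $\|(v^j(t),\partial_tv^j(t))\|_0=O(d_j)$ uniformly in $t$ and $R\ge1$. Also $v^j=0$ for $|x|\le R-t$. Since $\Psi$ vanishes at infinity, we can fix $R>R_j+2T_j$ so large that $|v^j|\le2^{-j}$ for $t\le T_j$. Put $R_{j+1}=2R$.

For $t\le T_j$, the functions $u^j-\phi_{\alpha_j}$ and $v^j$ have disjoint supports. So $u^{j+1}=u^j+v^j$ is a positive solution on $[0,T_j]$. At time $T_j$ it differs from $\phi_{\alpha_{j+1}}$ by a compactly supported perturbation of norm $O(d_j)$. By Theorem \ref{thm:damped} it continues globally, converges to $\phi_{\alpha_{j+1}}$, and satisfies $\|u^{j+1}(t)-\phi_{\alpha_{j+1}}\|_{L^\infty}=O(d_j)$ for $t\ge T_j$. The induction is complete.

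The sequence $u^j$ is eventually constant on each compact set. Its limit $u$ is a global smooth positive solution, and $u=u^{j+1}+\sum_{i>j}v^i$ for $t\le T_{j+1}$. Hence
\[
\|u(t)-\phi_{\alpha_{j+1}}\|_{L^\infty}\le O(d_j)+2^{-j}\qquad(T_j\le t\le T_{j+1}).
\]
Let $\tau$ be piecewise linear with $\tau(T_j)=s_{j+1}$ for $j\ge-1$. This gives the first assertion. The second holds because $u_0$ is locally of the form $\chi_R\phi_{\alpha_j}+(1-\chi_R)\phi_{\alpha_{j+1}}$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:steady}}

By scaling let $\alpha=1$. Let $\phi$ be the local radial solution of $\Delta\phi+\phi^p=0$ with $\phi(0)=1$, and put $y(s)=e^{ms}\phi(e^s)$. Then
\[
y''+by'=c_\infty^{p-1}y-y^p,\qquad b=n-2-2m,\qquad c_\infty^{p-1}=m(n-2-m).
\]
For $p\ge\pj$, the polynomial $\lambda^2-b\lambda+2(n-2-m)$ has positive roots $\lambda_1\le\lambda_2$, with $\lambda_1=\gamma-m$. They coincide only if $p=\pj$. We have $(\lambda_1-2)(\lambda_2-2)=2m+4>0$, and $b>8$ because $b^2\ge8(n-2-m)>8b$. Thus $\lambda_1>2$.

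Put $z=c_\infty-y$ and $\mathcal P=(\partial_s+\lambda_1)(\partial_s+\lambda_2)$. Then
\begin{align*}
\mathcal Pz&=g:=y^p-c_\infty^p-pc_\infty^{p-1}(y-c_\infty)\ge0,\\
\mathcal Py'&=hy',\qquad h:=p(c_\infty^{p-1}-y^{p-1}).
\end{align*}
Both $z$ and $y'$ are bounded near $-\infty$, together with their derivatives. Hence $z=E*g$ and $y'=E*(hy')$, where $E=0$ on $(-\infty,0]$ and
\[
E(s)=\int_0^se^{-\lambda_1(s-\tau)-\lambda_2\tau}\,d\tau>0\qquad(s>0).
\]
Near $-\infty$ we have $y>0$, $z>0$ and $y'>0$. The two formulas show that there is no first point where one of these inequalities fails. So $y$ exists globally and increases to a positive limit. By $z=E*g$ this limit is $c_\infty$, and $y'\to0$. The equilibrium $(c_\infty,0)$ is a hyperbolic sink, so $h$ decays exponentially.

For $s\ge1$ we have $E(s)\sim e^{-\lambda_1s}(1+s)^\iota$. Positivity gives $y'\gtrsim E$ there. The function $M(s)=e^{\lambda_1s}(1+s)^{-\iota}y'(s)$ satisfies
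\[
M(s)\lesssim1+\int_0^sh(\tau)(1+\tau)^\iota M(\tau)\,d\tau\qquad(s\ge0),
\]
so it is bounded by Gronwall's inequality. Since $\psi=m^{-1}r^{-m}y'(\log r)$ and $\psi(0)=1$, we get $\psi\sim\Psi$ and $\phi\sim\jb{x}^{-m}$. Then $\rho\sim\jb{x}^{m-2}\Psi\lesssim\jb{x}^{-4}$, as $\lambda_1>2$.

Differentiation in $\alpha$ gives $\Delta\psi+V\psi=0$, and $2V+r\partial_rV=2p\rho$ follows from the definitions. The functions $\phi$ and $\psi$ are radial and superharmonic, hence decreasing. In particular $\psi\le\phi$. Next,
\[
y''+\lambda_1y'=\int_{-\infty}^se^{-\lambda_2(s-\tau)}hy'\,d\tau>0,
\]
which means $r\partial_r\psi>-\gamma\psi$. Finally, $\phi$ and $\psi$ are comparable to constants on each ball $B(x,\jb{x}/2)$, and $V\lesssim\jb{x}^{-2}$. Rescaled interior elliptic estimates give the bounds on derivatives. \qed

\section{Proof of Lemma \ref{lem:heat}}

(i) Write $b=2+2\epsilon$. For $\tau\le1$ the integrand is at most one. Let $\tau=R^2\ge1$. The region $|y|\ge R$ contributes at most $R^{-b}$. For $|y|\le R$ we have $p_\tau(x,y)\lesssim\cV(R)^{-1}$, by symmetry and doubling. Also $\int_{B(0,R)}\jb{y}^{-b}d\mu\lesssim1+R^{N-2-\epsilon}$. Therefore
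\[
\|P_\tau\jb{\cdot}^{-b}\|_{L^\infty}\lesssim\tau^{-1-\epsilon/2}+\cV(\sqrt\tau)^{-1}.
\]
By \eqref{eq:vol} this is integrable, since either $N>2$, or $N=2$ and $\iota=1$.

(ii) Put $R^2=1+t+|x|^2$, so that $W_\sigma(t,x)=R^{-\sigma}$. Where $1+s+|y|^2\ge R^2/16$ we have $W_\sigma(s,y)\lesssim R^{-\sigma}$. By (i), this region contributes $O(R^{-\sigma})$ to the integral. In the complementary region, $(1+t-s)+|x-y|^2\gtrsim R^2$. So \eqref{eq:gauss} and doubling give $p_{\kappa(1+t-s)}(x,y)\lesssim\cV(R)^{-1}$ there.

By \eqref{eq:vol}, $\cV(r)\lesssim(r/R)^N\cV(R)$ for $1\le r\le R$. Since $N\ge2$, a dyadic sum gives $\int_{B(0,r)}\jb{y}^{-4}d\mu\lesssim r^{-2}\cV(r)$ for $r\ge1$. Decompose according to $1+s+|y|^2\sim4^j$. The complementary region then contributes at most a constant times
\[
\cV(R)^{-1}\sum_{1\le2^j\le R}2^{-j\sigma}\cV(2^j)\lesssim R^{-\sigma},
\]
because $\sigma<N$. The term $P_{\kappa(1+t)}\jb{\cdot}^{-\sigma}$ is estimated by the same splitting at $s=0$, and leads to the same sum.

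(iii) For a rotation $O$ we have $P_\tau f(Ox)=\int p_\tau(x,y)f(Oy)\,d\mu(y)$. Minkowski's inequality in $L^2(SO(n))$ gives the first claim. For the second, $|P_\tau f|^2\le P_\tau|f|^2$, so it suffices to show
\[
\int_{\Sp}p_\tau(r\theta,y)\,d\theta\lesssim\big(\cV(\sqrt\tau)+\sqrt\tau\,\xi(|y|)^2\big)^{-1}.
\]
Recall that $\xi$ is increasing and $\cV(\sqrt\tau)\sim\sqrt\tau\,\xi(\sqrt\tau)^2$. If $|y|\le\sqrt\tau$, the bound follows from $p_\tau\lesssim\cV(\sqrt\tau)^{-1}$. If $|y|\ge\sqrt\tau$, then $\mu(B(y,\sqrt\tau))\gtrsim\tau^{n/2}\psi(y)^2$ and $|r\theta-y|\gtrsim|y|\,\big|\theta-y/|y|\big|$. By \eqref{eq:gauss}, the integral is at most a constant times
\[
\tau^{-n/2}\psi(y)^{-2}(\sqrt\tau/|y|)^{n-1}=\big(\sqrt\tau\,\xi(|y|)^2\big)^{-1}.\qquad\qed
\]

\section{Proof of Proposition \ref{prop:damped}}

Let $D(t,\lambda)$ solve $D''+D'+\lambda D=0$ with $D(0)=0$ and $D'(0)=1$. We expand it to high order in heat terms. The leading term is the abstract diffusion phenomenon of \cite{CH,RTY}. We claim that for each integer $J\ge1$, all $t\ge1$ and all $\lambda\ge0$,
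\begin{equation}\label{eq:expand}
\begin{gathered}
\partial_t^iD(t,\lambda)=\sum_{j=0}^{2J}b_j(t)(t\lambda)^je^{-t\lambda}+\mathcal R(t,\lambda),\\
|b_j(t)|\lesssim1,\qquad|\mathcal R(t,\lambda)|\lesssim\jb{t}^{-J}(1+\lambda)^{(i-1)/2}.
\end{gathered}
\end{equation}

For $\lambda\le1/8$, write $\frac12-\sqrt{\frac14-\lambda}=\lambda+\lambda^2h(\lambda)$, where $h\ge1$ is smooth. Then
\[
\partial_t^iD=e^{-t\lambda}G(\lambda,t\lambda^2)+O(e^{-t/2}),\qquad G(\lambda,\nu)=g_i(\lambda)e^{-\nu h(\lambda)},
\]
with $g_i$ smooth. All derivatives of $G$ are bounded on $[0,1/8]\times[0,\infty)$. Expand $G$ at the origin to order $J$. The monomials are
\[
\lambda^{j_1}(t\lambda^2)^{j_2}=t^{-j_1-j_2}(t\lambda)^{j_1+2j_2},
\]
and the error is $O((\lambda+t\lambda^2)^Je^{-t\lambda})=O(t^{-J})$. For $\lambda\ge1/8$, both $\partial_t^iD$ and the heat terms are $O(e^{-t/16}(1+\lambda)^{(i-1)/2})$. This proves \eqref{eq:expand}. For $0\le t\le1$ it holds with $b_j=0$.

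Fix $(t,x)$. Multiply $f$ by a cut-off equal to one on $B(x,t+1)$ and supported in $B(x,t+2)$, with uniformly bounded derivatives. Call the product $\tilde f$. By finite propagation speed, $\partial_t^i\mathcal D(t)f=\partial_t^iD(t,L)\tilde f$ on $B(x,1)$.

All derivatives of $V$ are bounded. So $\|(1+L)^{j/2}g\|_{L^2(\mu)}\sim\|\psi g\|_{H^j}$ for integers $j\ge0$. Also $\psi(y)\lesssim\jb{x-y}^{\gamma+1}\psi(x)$. The spectral theorem gives
\begin{align*}
[\mathcal R(t,L)\tilde f]_{l+1-i}(x)&\lesssim\psi(x)^{-1}\jb{t}^{-J}\|\psi\tilde f\|_{H^l}\\
&\lesssim\jb{t}^{-J+n/2+\gamma+1}\sup_{|y-x|\le t+3}[f]_l(y).
\end{align*}
We take $J\ge K+n/2+\gamma+1$.

It remains to estimate $g=(tL)^jP_t\tilde f$ for $t\ge1$. By \eqref{eq:gauss} and doubling, there is $\kappa\ge1$ such that, for every $j'\ge0$,
\[
|\partial_t^{j'}p_t(x',y')|\lesssim t^{-j'}p_{\kappa(1+t)}(x,y)\quad\text{if }|x'-x|\le2,\ |y'-y|\le1 .
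\]
Averaging over unit balls, we obtain $|L^{j'}g|\lesssim P_{\kappa(1+t)}[f]_0(x)$ on $B(x,2)$ for every $j'\ge0$. The coefficients of $L$ are bounded together with all their derivatives. Interior elliptic estimates therefore give the same bound for $[g]_{l+1-i}(x)$. \qed

\section{Proof of Proposition \ref{prop:res}}

By density let $f\in C_0^\infty$. Put $\nu=\operatorname{Im}\omega>0$ and $w=(L-\omega^2)^{-1}f$, which is a Schwartz function. Regard $h=\xi w$ and $g=\xi f$ as functions of $r>0$ with values in $L^2(\Sp)$. Write $|\cdot|$ and $(\cdot,\cdot)$ for the norm and inner product of that space, and $\|\cdot\|$ for the norm of $L^2(dr;L^2(\Sp))$. With
\[
B=h'-i\omega h,\qquad \mathcal U=\frac{\xi''}\xi=\frac{(n-1)(n-3)}{4r^2}-V,
\]
the equation reads
\[
-B'-i\omega B+(\mathcal U-r^{-2}\Delta_{\Sp})h=g .
\]
Take the real part of the inner product with $2rB$ and integrate. The boundary terms vanish, since $h=O(r^{(n-1)/2})$ at the origin. By Lemma \ref{lem:steady}, $-(r\mathcal U)'=\mathcal U+2p\rho$. We obtain
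\begin{equation}\label{eq:mult}
\begin{aligned}
&\int_0^\infty(1+2\nu r)\big(|B|^2+\mathcal U|h|^2+r^{-2}|\nabla_{\Sp}h|^2\big)\,dr\\
&\qquad+2p\int_0^\infty\rho|h|^2\,dr=2\operatorname{Re}\int_0^\infty r(g,B)\,dr .
\end{aligned}
\end{equation}

Let $q=\xi'/\xi$, so that $\mathcal U=q'+q^2$. We have $2\operatorname{Re}(B,h)=(|h|^2)'+2\nu|h|^2$. Integration by parts gives
\[
\int_0^\infty(1+2\nu r)(|B|^2+\mathcal U|h|^2)\,dr=\int_0^\infty(1+2\nu r)|B-qh|^2\,dr+4\nu^2\int_0^\infty rq|h|^2\,dr .
\]
By \eqref{eq:vol}, $\frac12\le rq\le\frac{n-1}2$. Put $M^2=\|B-qh\|^2+2\nu^2\|h\|^2$. Then \eqref{eq:mult} implies
\begin{equation}\label{eq:M}
M^2\le2\|rg\|M+(n-1)\|\jb{r}^{1+\delta}g\|\,\|\jb{r}^{-1-\delta}h\| .
\end{equation}

Almost everywhere,
\[
\big|\xi(|h|/\xi)'\big|=\big||h|'-q|h|\big|\le|B-qh|+\nu|h| .
\]
Integrating from infinity and using \eqref{eq:vol}, we get
\[
|h(r)|^2\lesssim M^2\xi(r)^2\int_r^\infty\frac{ds}{\xi(s)^2}\lesssim M^2\,r\log^\iota(2+r).
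\]
Hence $\|\jb{r}^{-1-\delta}h\|\lesssim M$. Inserting this in \eqref{eq:M} gives $M\lesssim\|\jb{r}^{1+\delta}g\|$, and the proposition follows. \qed

\end{document}
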